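# WHICH FINANCIAL NETWORK IS OPTIMAL? THE REACH AND LIMITS OF PLAIN DEBT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal network of dilutable interbank claims when liquidity shocks have an arbitrary size distribution. With identical banks, plain debt can be efficient in every state in exactly two cases. If shortfalls have a decreasing hazard rate, the complete network is exactly optimal. If they are "new better than used in expectation," the exponential network of Donaldson, Piacentino, and Yu is optimal up to about one bank. For every other distribution, including the lognormal, every plain debt network needlessly liquidates a fixed fraction of a large system in some state. Seniority repairs this: A tranched clearinghouse is within one bank of the optimum for all distributions, however banks differ. Without seniority, the best possible guarantee with $N$ banks is a fraction of order $1/\log N$ of the optimal rescues, and a Zipf network attains it.

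## 1 Introduction

The theory of financial networks gives conflicting advice on how banks should be linked. Allen and Gale (2000) make the case for the complete network. Acemoglu, Ozdaglar, and Tahbaz-Salehi (2015) find that it does well after small shocks and badly after large ones. Donaldson, Piacentino, and Yu (2026), hereinafter DPY, move from comparing networks to finding the best one. They show that when interbank debt can be diluted, a steep hierarchy of plain debts, the "exponential network," reproduces the planner's allocation. The complete network wastes liquidity on banks that fail anyway.

In DPY, it is uncertain which banks will be hit, but not how much each will need. If that is uncertain too, a hierarchy has its own waste: The bank at the top can drain the system of funds that would have saved many others. Is the exponential network still the right one? If not, can any network of ordinary debts do the job?

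We answer both questions for every distribution of shock sizes. Our main result is a dichotomy for identical banks (Proposition 6). If the distribution has a decreasing hazard rate (DHR) or is new better than used in expectation (NBUE), some plain debt network is within two expected liquidations of the optimum in every state, however many banks there are. Otherwise, every plain debt network misses the optimum by a number of liquidations proportional to the size of the system. The complete and exponential networks thus cover, between them, every case in which plain debt is efficient.

The analysis starts from the observation that any network gives each bank a credit line whose limit does not depend on the bank's own shock (Lemma 1). Hence no network gives a bank less when it needs more. Our benchmark is a planner who sees all shocks and is bound only by this monotonicity and by total liquidity. When shock sizes are known, it is DPY's planner.

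The first set of results identifies optimal networks. For arbitrarily heterogeneous banks, a clearinghouse whose debts are ranked by a simple index is within one bank of the planner (Proposition 1). Under DHR, the uniform complete network matches the planner exactly (Proposition 2), reversing DPY's ranking. Under NBUE, which includes shocks of known size, the exponential network remains nearly optimal (Proposition 3).

The second set shows that plain debt can go no further. For any one probability of shocks, a two-tier core–periphery network is asymptotically optimal (Proposition 4). But plain debt is rigid: If it equalizes credit lines at one shock probability, it cannot concentrate them at another (Proposition 5). Outside the two classes, efficiency requires both.

The third set measures the damage. A network with Zipf weights achieves a fraction of order $1/\log N$ of the optimal rescues for every distribution. No plain network can guarantee a higher order, even if it is tailored to the distribution (Proposition 7).

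Propositions 1–3 draw on scheduling theory, with shortfalls in the role of unknown job sizes. Our index is that of Sevcik (1974) and Gittins (1979), in the monotone form used by Weber (1992), and our use of it follows Myerson's (1981) ironing. Equal service is known to be optimal under DHR (Righter and Shanthikumar 1989) and sequential service under NBUE (Righter, Shanthikumar, and Yamazaki 1990). Aalto, Ayesta, and Righter (2009) show that these conditions characterize when the index rule takes those forms. We add that fixed contracts carry out such rules in equilibrium, and that the guarantees hold against every monotone planner. The converse is of a different kind. It must exclude all debt matrices, whose payments can follow far more complicated rules than these two.

In the networks literature, the closest paper after DPY is Cabrales, Gottardi, and Vega-Redondo (2017), who also relate optimal structure to the distribution of shocks. Their firms share losses on assets, and fat tails favor segmentation. Here a failing bank absorbs no more than its credit line, and DHR calls for full integration. Calafiore, Fracastoro, and Proskurnikov (2021) study the cost of pro rata payment, and Bertschinger, Hoefer, and Schmand (2019) study priority rules. Both take debts and resources as given, whereas our contracts are designed before shocks are known.

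The results have limits. Shock sizes are independent given the state, and liquidation is the only social cost. We design networks and do not ask whether banks would form them. Where plain debt is inefficient, we bound its performance but do not find the best plain network for each prior over states.

Section 2 sets up the model and Section 3 the benchmark. Sections 4 and 5 construct efficient networks. Section 6 gives the main result. Section 7 treats the Zipf network, and Section 8 concludes. All proofs are in the Appendix.

## 2 Model

There are $N\ge2$ banks. A *state* specifies the set $\mathscr S$ of shocked banks and a surplus $a_j\ge0$ of pledgeable assets for each of the others. Total liquidity is $A:=\sum_{j\notin\mathscr S}a_j$. Each shocked bank has a *shortfall* $b_i$, the excess of its liquidity shock over its pledgeable assets. Given the state, the shortfalls are independent, and $b_i$ has distribution function $H_i$ on $(0,\infty)$. We write $e_i=-b_i$ for a shocked bank and $e_i=a_i$ for a healthy one.

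Liquidating bank $i$ destroys value $\Delta_i>0$. Shocks are payments to outside creditors, so liquidation is inefficient however large the shock is. Banks are *identical* if $H_i=H$, $\Delta_i=1$, and healthy banks have a common surplus $a>0$. DPY's baseline is the identical case with $a=\theta y$ and $H$ a point mass at $\ell-\theta y$.

We also allow a node $0$, a *clearinghouse*, with $e_0=0$. It need not be used.

**Definition 1 (Networks).** A *network* specifies the payment $\phi_{i\to j}(r)$ that node $i$ makes to node $j\ne i$ out of resources $r\ge0$. Each $\phi_{i\to j}$ is bounded, nondecreasing, and zero at zero, and the residual $r-\sum_j\phi_{i\to j}(r)$ is nondecreasing.

The network is *plain* if there are face values $F_{i\to j}\ge0$ such that $\phi_{i\to j}(r)=P_{ij}\min\{r,F_i\}$. Here $F_i:=\sum_{j\neq i}F_{i\to j}$ and $P_{ij}:=F_{i\to j}/F_i$, with $P_{ij}:=0$ if $F_i=0$ or $i=j$.

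In words, plain debts are paid pro rata, whereas a general network can have any seniority structure. We do not impose zero net positions, although every network we construct has them.

**Definition 2 (Payment equilibrium).** A *payment equilibrium* is a vector of inflows $(I_j)_j$ such that
$$I_j=\sum_{i\ne j}\phi_{i\to j}\big([e_i+I_i]^+\big)\quad\text{for all }j. \tag{1}$$
A shocked bank is *liquidated* if $I_i<b_i$. The set of liquidated banks is $\mathscr L$.

For plain networks this is DPY's equilibrium. As there, a bank's interbank liabilities do not enter the condition for liquidation, because it can dilute them.

Let $R_i$ be node $i$'s total payment and $v_i:=[e_i+I_i]^+-R_i\ge 0$ its residual. Its *draw* is $x_i:=\min\{b_i,I_i\}$ if it is shocked and $x_i:=0$ otherwise. Then
$$I_i-R_i=x_i+v_i-[e_i]^+\qquad\text{and, summing,}\qquad \sum_ix_i+\sum_iv_i=A. \tag{2}$$

**Lemma 1 (Credit lines).** *Every network has a least payment equilibrium, and all equilibria have the same draws and liquidations. For each bank there is a number $c_i\geq 0$, depending only on the network and on $(e_j)_{j\ne i}$, such that $I_i\ge c_i$ and, if the bank is shocked,*
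$$x_i=\min\{b_i,c_i\}.$$
*A shocked bank is thus liquidated if and only if $b_i>c_i$, and in that case $I_i=c_i$.*

We call $c_i$ the bank's *credit line* and use the least equilibrium throughout. As in Holmström and Tirole (1998), a bank continues if its shock is below a cutoff. If the shock is above it, the bank still draws its whole line, and those funds save no one.

## 3 Benchmark with a Monotone Planner

**Definition 3 (Planner's problem and regret).** In a given state, a *scheme* is a family of measurable transfers $t_i(\mathbf b)\in[0,b_i]$, $i\in\mathscr S$, such that $\sum_it_i\le A$ and each $t_i$ is nondecreasing in $b_i$. Its *loss* is $\sum_{i\in\mathscr S}\Delta_i\,\mathbb P[t_i<b_i]$. The *regret* of a network in that state is $\mathbb E\sum_{i\in\mathscr L}\Delta_i$ minus the infimum of the losses of all schemes.

In words, the planner may condition on everything, but may not reward a bank for understating its shortfall. This is the monotonicity condition of Innes (1990). By Lemma 1, the draws of any network form a scheme. So regret is nonnegative, and a network with zero regret is optimal among all networks. If each $H_i$ is a point mass, the condition costs nothing and the problem is DPY's.

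The next definitions apply to each $H_i$, and we drop the subscript. Let $\bar H:=1-H$, let $\bar b\le\infty$ be the top of the support, and let $\mu:=\mathbb Eb\le\infty$. A line $c$ rescues a shocked bank with probability $H(c)$, at an expected cost of
$$m(c):=\mathbb E\min\{b,c\}=\int_0^c\bar H(z)\,dz.$$
The function $m$ is a continuous, strictly increasing map of $[0,\bar b)$ onto $[0,\mu)$.

**Definition 4 (Rescue curve and index).** The *rescue curve* $\psi$ is given by $\psi(m(c))=H(c)$ and by $\psi=1$ on $[\mu,\infty)$. Its least concave majorant on $[0,\infty)$ is $\hat\psi$. The *index* at $c>0$ is the right derivative $\gamma(c):=\hat\psi'_+(m(c))$. We also write
$$\Gamma(c):=\int_0^c\gamma(z)\,dz\qquad\text{and, for }c<\bar b,\qquad \rho(c):=\frac{\hat\psi(m(c))-H(c)}{\bar H(c)}\in[0,1].$$

In words, $\psi$ plots the probability of rescue against its expected cost. It is the inverse of Barlow and Campo's (1975) total-time-on-test transform. Its slope is the hazard rate, and $\gamma$ is the hazard rate ironed to be nonincreasing.

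**Definition 5 (DHR and NBUE).** $H$ is *DHR* if it has a density and its hazard rate $H'/\bar H$ is nonincreasing on $(0,\infty)$. It is *NBUE* if $\mu<\infty$ and $\mathbb E[b-c\mid b>c]\le\mu$ for all $c<\bar b$.

In words, under DHR, the more a bank has absorbed without recovering, the less likely the next dollar is to save it. Mixtures of exponentials and the Pareto laws $\bar H(c)=(1+c)^{-k}$ are examples. Under NBUE, finishing a rescue is on average no dearer than starting a new one. Point masses and uniform laws are examples. The lognormal is in neither class, since its hazard rate initially rises and its mean excess is unbounded.

**Lemma 2 (Virtual losses).** *Fix a state.*

*(i) Under any scheme, each shocked bank satisfies*
$$\mathbb P[t_i<b_i]\ \ge\ \mathbb E\big[\Gamma_i(b_i)-\Gamma_i(t_i)\big]\ \ge\ 1-\hat\psi_i(\mathbb Et_i).$$

*(ii) Suppose that, for almost every $\mathbf b$, a network's draws solve*
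$$\max\Big\{\sum_{i\in\mathscr S}\Delta_i\Gamma_i(t_i)\ :\ 0\le t_i\le b_i,\ \sum_{i\in\mathscr S} t_i\le A\Big\}. \tag{3}$$
*Then its regret is at most $\mathbb E\sum_{i\in\mathscr L}\Delta_i\rho_i(x_i)$.*

This replaces the count of liquidations with a concave objective that can be maximized one realization at a time.

## 4 Efficiency and the Waterfall

Fix a number $M$ that exceeds $A$ in every state under consideration.

**Definition 6 (Waterfall).** In the *waterfall*, each bank owes $2M$ to the clearinghouse and is owed $2M$ by it. For $z\in(0,M]$, the $z$th dollar owed to bank $i$ has priority $\Delta_i\gamma_i(z)$. Higher priorities are paid first, with ties going to lower $i$ and then to lower $z$. The remaining $M$ owed to each bank is paid last, pro rata.

**Proposition 1 (Efficiency of the waterfall).** *For any distributions $H_i$ and losses $\Delta_i$, the waterfall has regret at most $\max_i\Delta_i$ in every state. If every $H_i$ is DHR, its regret is zero.*

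The contracts do not depend on which banks are shocked or on how much liquidity there is. Whatever a bank does not need returns to the clearinghouse and moves down the waterfall. When shortfalls are known, the priority is $\Delta_i/b_i$ for $z<b_i$. This is DPY's profitability index, and the waterfall then runs their greedy algorithm.

**Example.** Suppose banks are identical and shortfalls are $1$ or $9$ with equal probability. Then $\hat\psi$ joins the points $(0,0)$, $(1,\frac12)$, and $(5,1)$. The index is $\frac12$ on the first dollar and $\frac18$ on the next eight. The waterfall offers one dollar to each bank in turn, and only then offers eight more to each in turn.

## 5 Complete and Exponential Networks

We now dispense with seniority and with the clearinghouse.

**Definition 7 (Product networks).** The *product network* with weights $w_1,\dots,w_N>0$ is the plain network with $F_{i\to j}=\alpha w_iw_j$ for banks $i\ne j$. We take $\alpha$ large enough that
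$$F_i\ge A\Big(1+\frac{w_i}{\min_kw_k}\Big) \tag{4}$$
for every bank $i$, in every state under consideration in which some bank is shocked.

Equal weights give the uniform complete network. With identical banks, bilateral debts of $2a$ then satisfy (4). The weights $w_i=s^i$, $0<s<1$, give an exponential network with base $s$ in DPY's sense.

**Lemma 3 (Rationing in product networks).** *In a product network:*

*(i) Either no bank is liquidated, or there is a $T\ge0$ such that $x_i=\min\{b_i,w_iT\}$ for all $i\in\mathscr S$ and $\sum_ix_i=A$.*

*(ii) If $T'\ge0$ satisfies $\sum_{i\in\mathscr S}\min\{b_i,w_iT'\}\le A$, then no bank with $b_i\le w_iT'$ is liquidated.*

With equal weights, this is the uniform rationing rule studied by Sprumont (1991).

**Proposition 2 (Efficiency of the complete network).** *If banks are identical and $H$ is DHR, the uniform complete network has zero regret in every state.*

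*More generally, suppose that bank $i$ has size $w_i$, in that $\Delta_i=w_i$ and $b_i/w_i$ has a DHR distribution common to all banks. Then the product network with weights $w_i$ has zero regret in every state.*

The result is exact for every $N$. Exposures of product form are also what maximum-entropy methods impute when bilateral data are missing (see Upper and Worms 2004).

**Proposition 3 (Efficiency of the exponential network).** *If banks are identical and $H$ is NBUE, the product network with weights $s^i$ has regret at most*
$$\sum_{k=0}^\infty\min\Big\{1,\ \frac{s^k\min\{A,\bar b\}}{\mu}\Big\}$$
*in every state.*

For any $\varepsilon>0$, the bound is below $1+\varepsilon$ when $s$ is small. For fixed $s$, it is $O(\log N)$.

Neither of these two networks uses the details of $H$. Both propositions therefore also hold conditional on a common factor that changes the distribution within its class.

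## 6 The Limits of Plain Debt

In this section, banks are identical, $a$ and $H$ are fixed, and $N$ grows. Each bank is shocked independently with probability $p\in(0,1)$. Liquidity per shocked bank is
$$u:=\frac{(1-p)a}{p},$$
and we use $u\in(0,\infty)$ and $p$ interchangeably. The *rescue rate* is the expected number of shocked banks that survive, divided by $Np$.

**Proposition 4 (Rescue rates).** *Fix $u$.*

*(i) No network, and no choice of a scheme in each state, has a rescue rate above $\hat\psi(u)$.*

*(ii) For every $\varepsilon>0$ and all large $N$, a product network with at most two distinct weights has a rescue rate of at least $\hat\psi(u)-\varepsilon$.*

*(iii) If $u<\mu$, the product network with weights $s^i$ has a rescue rate of at most $u/\mu+o(1)$.*

Part (ii) says that a core and a periphery suffice when the shock probability is known. Part (iii) shows how costly the wrong network can be. If $\bar H(c)=(1+c)^{-2}$, then $\mu=1$ and $\psi(u)=1-(1-u)^2$ for $u\le1$. At $u=0.9$, a large exponential network liquidates at least $10\%$ of the shocked banks in the limit. The complete network, being optimal, liquidates $1\%$.

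The difficulty for plain debt lies in serving more than one shock probability.

**Proposition 5 (Rigidity of plain debt).** *Let $u_0,u_1\in(0,\mu)$, and define $z_k$ by $m(z_k)=u_k$. Write $\mathbb E_k$ and $\mathbb P_k$ for expectation and probability at $u_k$. Suppose that a sequence of plain networks with $N\to\infty$ satisfies*
$$\sum_{i=1}^N\mathbb E_0\big|m(c_i)-u_0\big|=o(N). \tag{5}$$
*Then $\sum_{i=1}^N\mathbb P_1[c_i>z_1+\delta]=o(N)$ for every $\delta>0$. In particular, the rescue rate at $u_1$ is at most $\psi(u_1)+o(1)$.*

Intuitively, a bank's line can be predictable only if it averages over many counterparties, and lines can be equal only if all banks receive equal total shares. Pro rata shares do not change with the state, so both properties persist. The proof must also allow for a small set of hubs that carry arbitrarily large flows.

We can now state the main result.

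**Proposition 6 (When plain debt suffices).** *Fix $a>0$ and any distribution $H$ on $(0,\infty)$.*

*(i) If $H$ is DHR or NBUE, then for every $N$ there is a plain network with regret at most $2$ in every state.*

*(ii) If $H$ is neither, there are shock probabilities $p_0,p_1$ and a constant $\eta>0$ such that, for all large $N$, every plain network has expected regret at least $\eta N$ under $p_0$ or under $p_1$. In particular, it has regret at least $\eta N$ in some state.*

Part (ii) allows any face values, any net positions, and a clearinghouse that pays pro rata. The advantage of the waterfall therefore comes from seniority, and not from central clearing.

To see the argument, return to the example of Section 4. At $u=1$, efficiency requires that almost every bank have a line of about $1$. At $u=\frac12$, it requires giving that line to half of the banks, which rescues a quarter of those shocked. By Proposition 5, a plain network that does the first leaves almost every line at about $\frac12$ or less in the second case. It then rescues almost no one.

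## 7 The Zipf Network

How much of the optimum can plain debt always secure? Let banks be identical. Suppose that $S$ of them, $1\le S<N$, are shocked, and that these are chosen uniformly at random, so $A=(N-S)a$. Let $W$ be the expected number of shocked banks that a network rescues, and let $W^*$ be the supremum of that number over schemes.

**Proposition 7 (The value of seniority).**

*(i) For every $H$, $S$, and $a$, the product network with weights $w_i=1/i$ satisfies*
$$W\ \ge\ \frac{W^*}{24(1+\ln N)}-1.$$

*(ii) Let $N\ge8$, $S=\lfloor N/2\rfloor$, and $n=\lfloor\frac12\log_2S\rfloor$, and let shortfalls be $1$ or $N$ with equal probability. For every plain network, there is a level of liquidity $A\in\{2^{-k}S:1\le k\le n\}$ at which*
$$W\le\frac{8W^*}{n}\qquad\text{and}\qquad W^*\ge\frac{\sqrt S}{4}.$$

A single waterfall rescues at least $W^*-1$ banks at all the levels in (ii). So when the surplus is uncertain, seniority can multiply rescues by a factor of order $\log N$, and by no more.

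Zipf weights devote about equal liquidity to each order of magnitude of the credit line. This way of hedging across scales comes from Luby, Sinclair, and Zuckerman's (1993) universal schedule for restarting randomized algorithms.

## 8 Conclusion

The best interbank network depends on what an unfinished rescue reveals. If it signals ever deeper trouble, liquidity should be spread, and the complete network spreads it optimally. If the bank remains no dearer to save than a fresh one, liquidity should be concentrated, and the exponential network concentrates it. In all other cases the system must do each at different levels of scarcity, which pro rata debt cannot do and tranched debt can.

DPY's case for gross, dilutable exposures therefore survives uncertainty about the size of shocks. Their case for asymmetric exposures depends on how those sizes are distributed.

## Appendix A: Proofs

### A.1 Proof of Lemma 1 (Credit lines)

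Each $\phi_{i\to j}$ is 1-Lipschitz, because the other payments and the residual are nondecreasing. The right side of (1) is thus a bounded, continuous, monotone map of the inflows. Its iterates from zero increase to a least fixed point, which is measurable in $\mathbf e$. Raising the map pointwise weakly raises this fixed point.

Both $x_i$ and $v_i$ are nondecreasing in $I_i$, and by (2) their total is $A$ in every equilibrium. So each takes the same value in every equilibrium as in the least one. A shocked bank is liquidated exactly when $x_i<b_i$, so liquidations agree too. (This is the argument of Eisenberg and Noe (2001) for equity values.)

Now set bank $i$'s payments to zero, let $\mathbf I^0$ be the least fixed point of the modified map, and put $c_i:=I^0_i$. This does not depend on $e_i$, and $\mathbf I\ge\mathbf I^0$. Suppose $i$ is shocked. If $b_i<c_i$, then $x_i=b_i$. If $b_i\ge c_i$, bank $i$ pays nothing at $\mathbf I^0$ under the original map as well. Then $\mathbf I^0$ is an equilibrium, and $x_i=c_i$. ∎

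### A.2 Proof of Lemma 2 (Virtual losses)

We first collect some properties of the rescue curve.

**Lemma A.1.**

*(a) $\hat\psi$ is continuous and nondecreasing, $\hat\psi(0)=0$, and $\hat\psi(u)\to1$ as $u\uparrow\mu$.*

*(b) If $\hat\psi(u)>\psi(u)$, then $0<u<\mu$ and $\hat\psi$ is affine near $u$.*

*(c) $\Gamma$ is finite and concave, and for all $c\ge0$,*
$$\mathbb E\big[\Gamma(b)-\Gamma(\min\{b,c\})\big]=\int_c^\infty\gamma(z)\bar H(z)\,dz=1-\hat\psi(m(c)). \tag{6}$$

*(d) $H$ is DHR if and only if $\hat\psi=\psi$. It is NBUE if and only if $\mu<\infty$ and $\hat\psi(u)=u/\mu$ on $[0,\mu]$.*

*Proof.* The curve $\psi$ is nondecreasing and right-continuous, with $\psi(0)=0$, $\psi<1$ on $[0,\mu)$, and $\psi(u)\to1$ as $u\to\infty$.

(a) Since $\hat\psi$ is concave with values in $[0,1]$, it is nondecreasing and is continuous on $(0,\infty)$. For each $\delta>0$, we have $\psi(u)\le\psi(\delta)+u/\delta$, and hence the same bound for $\hat\psi$. This gives continuity and the value at zero. The limit at $\mu$ follows from $\hat\psi\ge\psi$ and continuity.

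(b) The two functions agree at $0$ and on $[\mu,\infty)$. If they differ at $u$, then $\psi(u+\delta)<\hat\psi(u-\delta)$ for small $\delta$. Replacing $\hat\psi$ by its chord on $[u-\delta,u+\delta]$ then gives a concave majorant, which by minimality equals $\hat\psi$.

(c) The first equality in (6) is Tonelli's theorem, and the second is the substitution $u=m(z)$. The function $\gamma$ is nonincreasing. It is integrable near zero because $\int\gamma\bar H=1$ and $\bar H(0+)=1$.

(d) If the hazard rate $h$ is nonincreasing, then $\psi(u)=\int_0^uh(m^{-1}(u'))\,du'$ on $[0,\mu)$, and this tends to $1$ at $\mu$. So $\psi$ is concave. Conversely, if $\hat\psi=\psi$, then (6) reads $\bar H(c)=\int_c^\infty\gamma\bar H$. Hence $\bar H=\exp(-\Gamma)$ and the hazard rate is $\gamma$.

For finite $\mu$, the NBUE inequality is $\mu-m(c)\le\mu\bar H(c)$, that is, $\psi(u)\le u/\mu$. Since $\psi(0)=0$ and $\psi(\mu)=1$, this is equivalent to $\hat\psi(u)=u/\mu$ on $[0,\mu]$. ∎

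**Statement (i).** Fix the other shortfalls and drop the subscript, so that $t$ is a nondecreasing function of $b$. Let $\mathscr U:=\{b>0:t(b)<b\}$. If $b\in\mathscr U$, monotonicity gives $(t(b),b]\subset\mathscr U$. So $\mathscr U$ has countably many connected components. Each component $\mathscr D$ is an interval that excludes its left endpoint $l$, and $t\ge l$ on $\mathscr D$.

Suppose $\mathbb P[b\in\mathscr D]>0$. Since $\mathscr D$ is an initial segment of $(l,\infty)$ and $\Gamma$ is nondecreasing, (6) gives
$$\mathbb E[\Gamma(b)-\Gamma(t)\mid b\in\mathscr D]\le\mathbb E[\Gamma(b)-\Gamma(l)\mid b>l]=\frac{1-\hat\psi(m(l))}{1-\psi(m(l))}\le1.$$
Outside $\mathscr U$, $\Gamma(b)-\Gamma(t)=0$. Summing over components and integrating over the other shortfalls proves the first inequality.

For the second, (6) gives $\mathbb E\Gamma(b)=1$, so we must show that $\mathbb E\Gamma(t)\le\hat\psi(u)$ for $u:=\mathbb Et\le\mu$. This is clear if $u=0$. Otherwise, let $\lambda:=\hat\psi'_+(u)$. Since $t\le b$,
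$$\mathbb E\Gamma(t)-\lambda u\le\mathbb E\int_0^b[\gamma(z)-\lambda]^+dz=\int_0^\mu[\hat\psi'_+(u')-\lambda]^+du'=\hat\psi(u)-\lambda u.$$

**Statement (ii).** Condition on $c_i$, which is independent of $b_i$. For $c_i<\bar b_i$, the probability of liquidation is
$$\bar H_i(c_i)=1-\hat\psi_i(m_i(c_i))+\bar H_i(c_i)\rho_i(c_i).$$
For $c_i\ge\bar b_i$, both this probability and $1-\hat\psi_i(m_i(c_i))$ are zero. By (6) and Lemma 1, the network's loss is therefore
$$\mathbb E\sum_{i\in\mathscr S}\Delta_i\big[\Gamma_i(b_i)-\Gamma_i(x_i)\big]+\mathbb E\sum_{i\in\mathscr L}\Delta_i\rho_i(x_i).$$
Since the draws solve (3), the first term can only rise if we replace them with the transfers of any scheme. By (i), it is then at most that scheme's loss. ∎

### A.3 Proof of Proposition 1 (Efficiency of the waterfall)

We first write out the clearinghouse's payments. Let $g_i:=\Delta_i\gamma_i$. For $\lambda\ge0$, let $l_i(\lambda)$ and $r_i(\lambda)$ be the lengths of the initial segments of $(0,M]$ on which $g_i>\lambda$ and $g_i\ge\lambda$, respectively.

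For resources $\tau\in(0,NM]$, let $\lambda$ be the largest number with $\sum_ir_i(\lambda)\ge\tau$. It exists because $r_i$ is left-continuous, equals $M$ at zero, and vanishes at infinity. Since $l_i(\lambda)=r_i(\lambda+)$, we have $\sum_il_i(\lambda)\le\tau$. Start from the amounts $l_i(\lambda)$ and raise them to $r_i(\lambda)$, one bank at a time in order of $i$, until they sum to $\tau$. The results are the payments $\xi_i(\tau)$. Put $\xi_i(0)=0$, and $\xi_i(\tau)=\min\{\tau/N,2M\}$ for $\tau>NM$. These functions are nondecreasing and sum to $\min\{\tau,2NM\}$, so they satisfy Definition 1.

We may assume $A>0$. If no bank is liquidated, the draws equal the shortfalls and solve (3). Suppose instead that some bank $k$ is liquidated, and let $\tau=I_0$, which is positive because healthy banks with a surplus pay a positive amount. Then $\xi_k(\tau)=x_k\le A<M$, so $\tau<NM$. Every bank thus has resources below $2M$. Hence all residuals are zero, and $\sum_ix_i=A$ by (2).

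The payment $\xi_i(\tau)$ lies in $[l_i(\lambda),r_i(\lambda)]$, so it maximizes the concave function $\Delta_i\Gamma_i(z)-\lambda z$ on $[0,M]$. Therefore $x_i=\min\{b_i,\xi_i(\tau)\}$ maximizes it on $[0,\min\{b_i,M\}]$. Any $t_i$ feasible in (3) lies in that interval, so
$$\sum_i\Delta_i\big[\Gamma_i(x_i)-\Gamma_i(t_i)\big]\ge\lambda\Big(A-\sum_it_i\Big)\ge0. \tag{7}$$
Thus the draws solve (3).

Finally, consider a liquidated bank with $\rho_i(x_i)>0$. By Lemma A.1(b), $0<x_i=\xi_i(\tau)<M$ and $g_i$ is constant near $x_i$. So $x_i$ is neither $l_i(\lambda)$ nor $r_i(\lambda)$. By construction, that is true of at most one bank. Lemma 2(ii) now bounds the regret by $\max_i\Delta_i$. Under DHR, every $\rho_i$ vanishes. ∎

### A.4 Proof of Lemma 3 (Rationing in product networks)

**Statement (i).** Write $w_{-j}:=\sum_{k\ne j}w_k$ and $T:=\sum_jR_j/w_{-j}$. Then $I_i=w_i(T-R_i/w_{-i})$. A liquidated bank pays nothing, so $x_i=I_i=w_iT<b_i$. A shocked survivor has $x_i=b_i\le I_i\le w_iT$. In both cases $x_i=\min\{b_i,w_iT\}$.

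If bank $k$ is liquidated, then $w_kT=x_k\le A$. So $e_i+I_i\le A+w_iA/w_k\le F_i$ for all banks $i$, by (4). All residuals are then zero, and $\sum_ix_i=A$.

**Statement (ii).** Suppose that a bank $k$ with $b_k\le w_kT'$ is liquidated. Then $w_kT<b_k\le w_kT'$, and so
$$A=\sum_{i\in\mathscr S}\min\{b_i,w_iT\}<\sum_{i\in\mathscr S}\min\{b_i,w_iT'\}\le A,$$
a contradiction. ∎

### A.5 Proof of Proposition 2 (Efficiency of the complete network)

It suffices to prove the general statement, and we may assume $A>0$. Let $\psi$ and $\gamma$ belong to the common distribution of $b_i/w_i$. Then $\psi_i(u)=\psi(u/w_i)$, so $\rho_i=0$ and $\Delta_i\gamma_i(z)=\gamma(z/w_i)$.

If no bank is liquidated, the draws solve (3). Otherwise, take $T>0$ from Lemma 3 and put $\lambda:=\gamma(T)$. The concave function $\Delta_i\Gamma_i(z)-\lambda z$ is maximized on $[0,\infty)$ at $w_iT$, and hence on $[0,b_i]$ at $x_i$. Since $\sum_ix_i=A$, inequality (7) holds, and the draws solve (3) in this case too. Lemma 2(ii) gives zero regret. ∎

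### A.6 Proof of Proposition 3 (Efficiency of the exponential network)

By Lemma A.1(d), $\Gamma(z)=z/\mu$ for $z\le\bar b$. The objective in (3) is thus almost surely proportional to the total transfer, which the draws maximize by Lemma 3(i).

Since $\mathbb E[b\,\mathbf 1_{\{b\le c\}}]\le\mu H(c)$, we have $m(c)-\mu H(c)\le c\bar H(c)$. Hence $\rho(c)\le\min\{1,c/\mu\}$.

Let $i^*$ be the first liquidated bank. Its draw is at most $\min\{A,\bar b\}$. A liquidated bank with index $i^*+k$ draws $s^kx_{i^*}$. Lemma 2(ii) now gives the bound. ∎

### A.7 Proof of Proposition 4 (Rescue rates)

**Statement (i).** By Lemma 2(i), the expected number of rescues is at most $\mathbb E\sum_{i\in\mathscr S}\hat\psi(\mathbb E[t_i\mid\mathscr S])$. We have $\mathbb E|\mathscr S|=Np$ and $\mathbb E\sum_it_i\le\mathbb EA=Npu$. Since $\hat\psi$ is concave and nondecreasing, Jensen's inequality bounds the expression by $Np\,\hat\psi(u)$.

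**Statement (ii).** Choose $u'<u$ with $\hat\psi(u')>\hat\psi(u)-\varepsilon$. The value $\hat\psi(u')$ is the supremum of the averages of $\psi$ over two-point distributions with mean $u'$. For any $u''\geq 0$, there is a finite $z$ with $m(z)\le u''$ and $H(z)$ arbitrarily close to $\psi(u'')$. Raising these lines slightly if necessary, we obtain $z_1,z_2\in(0,\infty)$ and $q\in[0,1]$ with
$$qm(z_1)+(1-q)m(z_2)<u\qquad\text{and}\qquad qH(z_1)+(1-q)H(z_2)>\hat\psi(u)-\varepsilon.$$
Give weight $z_1$ to $\lfloor qN\rfloor$ banks and weight $z_2$ to the rest. By the law of large numbers, $\sum_{i\in\mathscr S}\min\{b_i,w_i\}\le A$ with probability tending to one. On that event, every shocked bank with $b_i\le w_i$ survives, by Lemma 3(ii). This proves the claim.

**Statement (iii).** Fix $q\in(u/\mu,1)$ and a finite $z$ with $qm(z)>u$, and let $n=\lceil qN\rceil$. With probability tending to one, $\sum_{i\in\mathscr S,\,i\le n}\min\{b_i,z\}>A$. On that event some bank is liquidated, and Lemma 3(i) forces $s^nT<z$. A shocked bank with $i>n+\sqrt N$ then survives only if $b_i\le zs^{\sqrt N}$, which has vanishing probability. So the rescue rate is at most $q+o(1)$. Let $q\downarrow u/\mu$. ∎

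### A.8 Proof of Proposition 5 (Rigidity of plain debt)

Let $p_k$ correspond to $u_k$. The $e_i$ are independent, and $c_i$ does not depend on $e_i$. So for every bank,
$$\mathbb E_kx_i=p_k\,\mathbb E_km(c_i)\qquad\text{and}\qquad\mathbb E_k[e_i+z_k]^+=z_k+(1-p_k)a-p_ku_k=z_k. \tag{8}$$
We proceed in four steps.

**Step 1: Exceptional nodes.** The function $m$ is nondecreasing, and it is strictly increasing near $z_0$. So (5) implies $\sum_i\mathbb P_0[|c_i-z_0|>\varepsilon]=o(N)$ for each fixed $\varepsilon>0$. Choose $\varepsilon=\varepsilon_N\to0$ slowly enough that this sum is at most $\varepsilon^2N$. Let
$$\mathscr J:=\big\{i\ge1:\ \mathbb P_0[|c_i-z_0|>\varepsilon]\le\varepsilon\big\},$$
and let $\mathscr K$ consist of the other banks and the clearinghouse. These sets are deterministic, and $|\mathscr K|\le\varepsilon N+1=o(N)$.

By (2), (5), and (8),
$$\mathbb E_0\sum_{i=0}^Nv_i=p_0\sum_{i=1}^N\big(u_0-\mathbb E_0m(c_i)\big)=o(N). \tag{9}$$
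Similarly, $\mathbb E_0\sum_{k\in\mathscr K}x_k\le u_0|\mathscr K|+o(N)$. Since $|R_k-I_k|\le x_k+v_k+a$ by (2),
$$\mathbb E_0\sum_{k\in\mathscr K}|R_k-I_k|=o(N). \tag{10}$$

**Step 2: Looking through the exceptional nodes.** View $P$ as a Markov chain that is killed at nodes without liabilities. For $k\in\mathscr K$ and $i\in\mathscr J$, let $h_{ki}$ be the probability that the chain started at $k$ enters $\mathscr J$ and does so first at $i$. Then $\sum_ih_{ki}\le1$ and $h_{ki}=P_{ki}+\sum_{k'\in\mathscr K}P_{kk'}h_{k'i}$. For $i,j\in\mathscr J$, define
$$Q_{ji}:=P_{ji}+\sum_{k\in\mathscr K}P_{jk}h_{ki}.$$
The row sums of $Q$ are at most one. Since $P_{ii}=0$,
$$\sum_{i\in\mathscr J}Q_{ii}\le\sum_{k\in\mathscr K}\sum_{i\in\mathscr J}h_{ki}\le|\mathscr K|. \tag{11}$$

Because the network is plain, $I_k=\sum_jP_{jk}R_j$ for every node $k$. Therefore
$$\sum_{k\in\mathscr K}h_{ki}I_k=\sum_{j\in\mathscr J}(Q_{ji}-P_{ji})R_j+\sum_{k\in\mathscr K}(h_{ki}-P_{ki})R_k.$$
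Adding $I_i=\sum_jP_{ji}R_j$ gives, for every realization and every $i\in\mathscr J$,
$$I_i=\sum_{j\in\mathscr J}Q_{ji}R_j+\sum_{k\in\mathscr K}h_{ki}(R_k-I_k). \tag{12}$$

Sum (12) over $\mathscr J$, and use $\sum_{\mathscr J}(I_i-R_i)=\sum_{\mathscr K}(R_k-I_k)$, to get
$$\sum_{j\in\mathscr J}\Big(1-\sum_{i\in\mathscr J}Q_{ji}\Big)R_j\le\sum_{k\in\mathscr K}|R_k-I_k|.$$
Now $R_j\ge[e_j]^+-v_j$ and $\mathbb E_0[e_j]^+=(1-p_0)a>0$. By (9) and (10), it follows that $\sum_j(1-\sum_iQ_{ji})=o(N)$. Let $q_i:=\sum_{j\in\mathscr J\setminus\{i\}}Q_{ji}$. Using (11), we conclude that
$$N-o(N)\le\sum_{i\in\mathscr J}q_i\le N. \tag{13}$$

**Step 3: The shares are balanced and diffuse.** For $i\in\mathscr J$, let
$$Y_i^0:=\sum_{j\in\mathscr J\setminus\{i\}}Q_{ji}[e_j+z_0]^+,\qquad \sigma_i:=\Big(\sum_{j\in\mathscr J\setminus\{i\}}Q_{ji}^2\Big)^{1/2},$$
and define $Y_i^1$ in the same way with $z_1$. Since $I_j\ge c_j$, we have
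$$R_j\ge[e_j+z_0]^+-[z_0-c_j]^+-v_j.$$
So (12) gives $I_i\ge Y_i^0-D_i$, where
$$D_i:=\sum_{j\in\mathscr J}Q_{ji}\big([z_0-c_j]^++v_j\big)+\sum_{k\in\mathscr K}h_{ki}|R_k-I_k|.$$
For $j\in\mathscr J$, $\mathbb E_0[z_0-c_j]^+\le(1+z_0)\varepsilon$. Together with (9) and (10), this yields $\mathbb E_0\sum_{\mathscr J}D_i=o(N)$.

Fix $z'\in(z_0,\bar b)$, and take $N$ large enough that $z_0+\varepsilon\le z'$. If $c_i\le z_0+\varepsilon$ and $e_i<-z'$, then bank $i$ is liquidated and $I_i=c_i$, so $[Y_i^0-z_0]^+\le D_i+\varepsilon$. The event $\{e_i<-z'\}$ has probability $\kappa:=p_0\bar H(z')>0$ and is independent of $(c_i,Y_i^0)$. The event $\{c_i>z_0+\varepsilon\}$ has probability at most $\varepsilon$, and $Y_i^0\le(a+z_0)q_i$ always. Hence
$$\mathbb E_0[Y_i^0-z_0]^+\le\frac{\mathbb E_0D_i+\varepsilon}{\kappa}+\varepsilon(a+z_0)q_i.$$
The right side sums to $o(N)$ over $\mathscr J$. By (8), $\mathbb E_0Y_i^0=z_0q_i$, so (13) gives $\sum_{\mathscr J}\mathbb E_0(Y_i^0-z_0)=o(N)$. Combining the two,
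$$\sum_{i\in\mathscr J}\mathbb E_0|Y_i^0-z_0|=o(N).$$
By Jensen's inequality, $\sum_{\mathscr J}|q_i-1|=o(N)$. Consequently $Z_i:=Y_i^0-z_0q_i$ satisfies $\sum_{\mathscr J}\mathbb E_0|Z_i|=o(N)$.

Each $Z_i$ is a weighted sum of independent copies of $X:=[e+z_0]^+-z_0$, which is bounded, centered, and not constant. So $\mathbb E_0Z_i^2=\sigma_i^2\,\mathbb E_0X^2$ and $\mathbb E_0Z_i^4\le3\sigma_i^4\,\mathbb E_0X^4$. Hölder's inequality, $(\mathbb EZ^2)^3\le(\mathbb E|Z|)^2\,\mathbb EZ^4$, then gives $\sigma_i\le C\,\mathbb E_0|Z_i|$, with $C$ depending only on the law of $X$. Thus $\sum_{\mathscr J}\sigma_i=o(N)$.

The estimates on $q_i$ and $\sigma_i$ concern the deterministic matrix $Q$, so we can use them at $u_1$. By (8) and the Cauchy–Schwarz inequality,
$$\sum_{i\in\mathscr J}\mathbb E_1|Y_i^1-z_1|\le\sum_{i\in\mathscr J}\big(z_1|q_i-1|+(a+z_1)\sigma_i\big)=o(N). \tag{14}$$

**Step 4: Credit lines at $u_1$.** Let $d_i:=[I_i-z_1]^+$. Let $f_i:=[x_i-\min\{b_i,z_1\}]^+$ if bank $i$ is shocked and $f_i:=0$ otherwise. Then
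$$0\le f_i\le d_i\qquad\text{and}\qquad R_i\le[e_i+I_i]^+\le[e_i+z_1]^++d_i-f_i.$$
Indeed, the last inequality is an equality if $I_i\ge z_1$, and $d_i=f_i=0$ otherwise.

Substitute this into (12), and use $R_k-I_k\le a$, to get
$$d_i\le|Y_i^1-z_1|+(a+z_1)Q_{ii}+\sum_{j\in\mathscr J}Q_{ji}(d_j-f_j)+a\sum_{k\in\mathscr K}h_{ki}.$$
Sum over $\mathscr J$. The row sums of $Q$ are at most one and $d_j-f_j\ge0$, so the third term sums to at most $\sum_j(d_j-f_j)$. Cancelling $\sum_jd_j$ and using (11),
$$\sum_{i\in\mathscr J}f_i\le\sum_{i\in\mathscr J}|Y_i^1-z_1|+(2a+z_1)|\mathscr K|.$$
By Lemma 1, $\mathbb E_1f_i=p_1\mathbb E_1[m(c_i)-u_1]^+$. So (14) gives $\sum_{\mathscr J}\mathbb E_1[m(c_i)-u_1]^+=o(N)$. Since $m(z_1+\delta)>u_1$ and $|\mathscr K|=o(N)$, Markov's inequality proves the first claim.

The rescue rate is $N^{-1}\sum_i\mathbb E_1H(c_i)$, which is therefore at most $H(z_1+\delta)+o(1)$. Let $\delta\downarrow0$ and use $H(z_1)=\psi(u_1)$. ∎

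### A.9 Proof of Proposition 6 (When plain debt suffices)

**Statement (i).** Under DHR, apply Proposition 2. Under NBUE, apply Proposition 3 with $s=\mu/(\mu+Na)$. The regret is then at most $1+\frac{s}{1-s}\cdot\frac{Na}{\mu}=2$.

**Statement (ii).** We first choose the two probabilities. Since $H$ is not DHR, Lemma A.1 gives a $u_1\in(0,\mu)$ with $\psi(u_1)<\hat\psi(u_1)$.

There is also a $u_0\in(0,\mu)$ such that $\hat\psi$ is affine on no neighborhood of $u_0$. Otherwise, $\hat\psi$ would be affine on $(0,\mu)$, with limits $0$ and $1$ at the ends. That would force $\mu<\infty$ and $\hat\psi(u)=u/\mu$, so $H$ would be NBUE. By Lemma A.1(b), $\hat\psi(u_0)=\psi(u_0)<1$. Since $\hat\psi$ tends to $1$, it follows that $\lambda:=\hat\psi'_+(u_0)>0$. Let $p_0$ and $p_1$ correspond to $u_0$ and $u_1$.

Next, we show that any sequence of networks whose rescue rate at $u_0$ tends to $\hat\psi(u_0)$ satisfies (5). Let $U:=m(c_i)$ for a uniformly random bank $i$. By (2) and (8), $\mathbb E_0U\le u_0$. The rescue rate is $\mathbb E_0\psi(U)$. Define
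$$G(u):=\hat\psi(u_0)+\lambda(u-u_0)-\hat\psi(u),$$
which is convex, nonnegative, and zero at $u_0$. Then
$$\mathbb E_0G(U)+\lambda(u_0-\mathbb E_0U)=\hat\psi(u_0)-\mathbb E_0\hat\psi(U)\le\hat\psi(u_0)-\mathbb E_0\psi(U)\to0.$$
Both terms on the left are nonnegative, so $\mathbb E_0G(U)\to0$ and $\mathbb E_0U\to u_0$.

By convexity and the choice of $u_0$, $G$ is strictly positive throughout at least one side of $u_0$. If this is the right side, convexity gives
$$[u-u_0]^+\le\delta+\frac{\delta\,G(u)}{G(u_0+\delta)}\qquad\text{for all }u\ge0\text{ and }\delta>0,$$
so $\mathbb E_0[U-u_0]^+\to0$. If it is the left side, the same argument gives $\mathbb E_0[u_0-U]^+\to0$. In either case, $\mathbb E_0U\to u_0$ implies $\mathbb E_0|U-u_0|\to0$, which is (5).

If the networks are plain, Proposition 5 now bounds their rescue rate at $u_1$ by $\psi(u_1)+o(1)$. So no sequence of plain networks with $N\to\infty$ approaches both $\hat\psi(u_0)$ and $\hat\psi(u_1)$. By Proposition 4(i), there is therefore an $\eta'>0$ such that, for all large $N$, each plain network has a rescue rate of at most $\hat\psi(u_k)-2\eta'$ at $u_k$, for $k=0$ or $k=1$.

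By Proposition 4(ii), another network achieves at least $\hat\psi(u_k)-\eta'$ there, and its draws form a scheme in every state. The expected regret under $p_k$ is thus at least $Np_k\eta'$. Take $\eta:=\eta'\min\{p_0,p_1\}$. ∎

### A.10 Proof of Proposition 7 (The value of seniority)

**Statement (i).** Let $u:=A/S$ and $V:=\sup_{z>0}H(z)\min\{1,u/z\}$. We bound both $W^*$ and $W$ in terms of $V$.

By Lemma 2(i) and Jensen's inequality, $W^*\le S\hat\psi(u)$. Take any $c$ with $H(c)>0$, and let $z\in(0,c]$ be the smallest number with $H(z)\ge H(c)/2$. Then $\mathbb P[b\ge z]\ge\frac12$, so $z\le2m(c)$, and
$$H(c)\le2H(z)\le2V\max\{1,z/u\}\le2V\big(1+2m(c)/u\big).$$
Thus the affine function $u'\mapsto2V(1+2u'/u)$ majorizes $\psi$. (For $u'\ge\mu$, let $c\to\infty$.) Hence $\hat\psi(u)\le6V$, and $W^*\le6SV$.

Now let $\pi:=S/N$ and $\Lambda:=1+\ln N\ge\sum_{j=1}^N1/j$. Given that bank $i$ is shocked, the other shocked banks have expected total weight at most $\pi\Lambda$. With probability at least $\frac12$, their weight is at most $2\pi\Lambda$. On that event, Lemma 3(ii) with $T'=A/\sum_{j\in\mathscr S}w_j$ shows that bank $i$ survives whenever $b_i\le A/(1+2\pi\Lambda i)$.

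For any $z>0$, this threshold is at least $z$ for at least $\min\{N,\ (A/z-1)/(2\pi\Lambda)-1\}$ banks. Each of them is shocked and rescued with probability at least $\pi H(z)/2$. So
$$W\ge\frac{H(z)}2\min\Big\{S,\ \frac{A/z-1}{2\Lambda}-\pi\Big\}\ge\frac{H(z)\min\{S,A/z\}}{4\Lambda}-1.$$
Taking the supremum over $z$ gives $W\ge SV/(4\Lambda)-1\ge W^*/(24\Lambda)-1$.

**Statement (ii).** Let $A_k:=2^{-k}S\ge\sqrt S$ for $1\le k\le n$, and let $W_k$ and $W_k^*$ refer to liquidity $A_k$. Giving a line of $1$ to $\lfloor A_k\rfloor$ shocked banks is a scheme. So $W_k^*\ge\lfloor A_k\rfloor/2\ge A_k/4$.

Fix a plain network with face values $\mathbf F$, and use the same shocked set and shortfalls at every level. Let $c_i^k$ be bank $i$'s line under $\mathbf F$ with liquidity $A_k$. Let $c_i^*$ be its line under $2^n\mathbf F$ with liquidity $S$.

We claim that $c_i^*\ge2^kc_i^k$. Multiplying all face values, surpluses, and shortfalls by $2^k$ multiplies every line by $2^k$. Now restore the original shortfalls and multiply the face values by a further $2^{n-k}$. This leaves the shares $P_{ij}$ unchanged and weakly raises the map that defines the line in the proof of Lemma 1. The claim follows.

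Since $A_k<N$, only shortfalls of $1$ can be met. So $W_k=\frac12\mathbb E\sum_{i\in\mathscr S}\mathbf 1_{\{c_i^k\ge1\}}$. Also $m(c)\ge\frac12\min\{c,N\}$ and $2^n\le N$. Therefore
$$\sum_{k=1}^n2^kW_k\le\frac12\,\mathbb E\sum_{i\in\mathscr S}\sum_{k=1}^n2^k\mathbf 1_{\{c_i^*\ge2^k\}}\le\mathbb E\sum_{i\in\mathscr S}\min\{c_i^*,N\}\le2\,\mathbb E\sum_{i\in\mathscr S}m(c_i^*)\le2S,$$
where the last step is (2) for the network $2^n\mathbf F$. For some $k$, it follows that $W_k\le2A_k/n\le8W_k^*/n$. ∎

## Appendix B: Notations

| Notation | Meaning |
|---|---|
| $\mathscr S$, $\mathscr L$ | Sets of shocked and liquidated banks |
| $a_i$, $b_i$, $e_i$ | Surplus, shortfall, and net liquidity |
| $A$, $u$ | Total liquidity and liquidity per shocked bank |
| $\Delta_i$ | Loss from liquidation |
| $F_{i\to j}$, $P_{ij}$ | Face value and pro rata share |
| $I_i$, $R_i$, $v_i$ | Inflow, total payment, and residual |
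| $c_i$, $x_i$, $t_i$ | Credit line, draw, and planner's transfer |
| $H$, $\mu$, $\bar b$ | Distribution, mean, and upper bound of shortfalls |
| $m$, $\psi$, $\hat\psi$ | Expected cost of a line, rescue curve, and its concave majorant |
| $\gamma$, $\Gamma$, $\rho$ | Index, its integral, and the normalized gap between $\hat\psi$ and $\psi$ |
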